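\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Bounded relative error for exit problems of SRDEs]{Importance sampling with bounded relative error for exit problems of stochastic reaction-diffusion equations}
\author{Claude}
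\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct importance sampling schemes with bounded relative error for the probability that a small-noise stochastic reaction-diffusion equation leaves an $L^2$-ball around a stable equilibrium before time $T$. For small balls, one constant bounds the relative error throughout the moderate deviation regime, for fixed radii in the large deviation regime, and for all $T\ge T_0$. No spectral gap is assumed. For a fixed horizon we obtain bounded relative error for every radius, with no uniqueness or nondegeneracy assumption on the most likely exit paths. We also find the best decay rate attainable by forcing $k$ modes in the moderate regime, and an explicit feedback that attains it.
\end{abstract}
\maketitle

\section{Introduction}

We study the simulation of rare exits for the stochastic reaction-diffusion equation (SRDE)
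\begin{equation}\label{model}
\partial_tX^\epsilon=\mathcal{A}X^\epsilon+f(X^\epsilon)+\sqrt{\epsilon}\,\dot W\quad\text{on }(0,\infty)\times(0,\ell),\qquad X^\epsilon(0)=x^*.
\end{equation}
Here $\mathcal A$ is a second-order elliptic operator, $f$ is a reaction term of polynomial growth, $\dot W$ is space-time white noise and $x^*$ is a linearly stable equilibrium. The quantity to be estimated is
\[
P=\pr[\tau\le T],\qquad \tau=\inf\{t>0:\|X^\epsilon(t)-x^*\|_{L^2}\ge R\}.
\]
The event is rare when $b:=R/\sqrt\epsilon$ is large. Moderate deviations correspond to $b\to\infty$ and $R\to0$, and large deviations to fixed $R$.

An unbiased estimator of $P$ has second moment $Q\ge P^2$, and the number of samples needed for a given relative accuracy is governed by $Q/P^2$. The estimator is \emph{asymptotically optimal} if $\log Q/\log P\to2$. It has \emph{bounded relative error} if $Q\le CP^2$. The first property still allows the number of samples to grow like $e^{o(b^2)}$, while the second keeps it bounded.

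Dupuis, Spiliopoulos and Zhou \cite{DSZ} showed that a rest point in the domain can make schemes with good decay rates deteriorate as $T$ grows, and they gave a remedy in dimension one. Salins and Spiliopoulos \cite{SS} treated linear SPDEs under a spectral gap condition. The nonlinear problem \eqref{model} was studied by Gasteratos, Salins and Spiliopoulos \cite{GSS} in the moderate regime. Let $a_1,a_2,\dots$ be the relaxation rates of the linearization at $x^*$ and put $\lambda_j(T)=a_j/(1-e^{-2a_jT})$. The scheme of \cite[Theorem 3.2]{GSS} satisfies
\begin{equation}\label{old}
-b^{-2}\log Q\longrightarrow\lambda_1(T)+a_1,
\end{equation}
which is below the optimal rate $2\lambda_1(T)$ for every finite $T$. Their pre-asymptotic bound \cite[Theorem 4.1]{GSS} assumes $3a_1<a_2$, and it contains a loss proportional to $T$ unless $\sqrt\epsilon\,b^3\to0$.

We prove the following under no assumption on the spectrum other than $a_1>0$.
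\begin{itemize}
\item Given $T_0>0$, we have $Q\le CP^2$ with a single constant $C$ for all $T\ge T_0$ and all $b_0\sqrt\epsilon\le R\le R_0$ (Theorem \ref{thmA}).
\item For every fixed $R>0$ and $T>0$, we have $Q\le CP^2$ as $\epsilon\to0$, whatever the structure of the set of most likely exit paths (Theorem \ref{thmB}).
\item In the moderate regime, the best decay rate of $Q$ among drifts acting on the first $k$ modes is $\min\{2\lambda_1(T),\lambda_{k+1}(T)\}$, and an explicit linear feedback attains it (Proposition \ref{propC}).
\end{itemize}

The schemes combine several known devices. Mixtures over dominating points go back to \cite{SB}, defensive mixtures to \cite{Hes}, and heavy-tailed proposals at least to \cite{Gew}. Randomizing the location of an excursion is the basis of the methods of \cite{ABL,LL} for Gaussian fields, and our time step $b^{-2}$ is the scale of Pickands \cite{Pic}. Vanden-Eijnden and Weare \cite{VW} obtained vanishing relative error for finite-dimensional diffusions under regularity conditions on the value function. Minimizers of the action (instantons) were used to sample SPDEs in \cite{Ebe}, and were combined with a low-dimensional change of covariance in \cite{TS}.

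The closest recent works are \cite{LRSS} and \cite{WKT}. Li, Reimann, Schorlepp and Stadler \cite{LRSS} study strongly efficient instanton-based samplers that go beyond a shift. They consider large excursion events and set aside problems in which time translation produces a continuous family of instantons. Wang, Katsevich and Tong \cite{WKT} bound a local relative mean square error for proposals adapted to the geometry of the event. Our proposal near a single instanton is of the same kind, and we do not claim that idea. What is new, as far as we know, is a bound on the full second moment for a first-exit event of a nonlinear SPDE. In Theorem \ref{thmA} it is uniform in the radius and in the horizon, including horizons on which all time translates of the instanton contribute. In Theorem \ref{thmB} it allows degenerate families of instantons.

Section \ref{Sec2} contains the assumptions and some standard estimates. The schemes and the main results are stated in Section \ref{Sec3}. Sections \ref{Sec4} and \ref{Sec5} prove Theorems \ref{thmA} and \ref{thmB}, and Section \ref{Sec6} specializes them to the Allen-Cahn equation. Section \ref{Sec7} lists what remains open. Proposition \ref{propC} is proved in Appendix \ref{App}.

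\section{Notation and Assumptions}\label{Sec2}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\h=L^2(0,\ell)$, and $\|\cdot\|_\infty$ for the supremum norm. Controls belong to $\HH=L^2((0,T);\h)$, and $\Pi_\LL$ is the orthogonal projection onto a closed subspace $\LL\subset\HH$. The constants $C,c>0$ may change from line to line.

\begin{hyp}
$\mathcal A\phi=(a\phi')'$ with $a\in C^1[0,\ell]$ and $a>0$. Its realization $A$ in $\h$, with Dirichlet, Neumann, Robin or periodic boundary conditions, is self-adjoint.
\end{hyp}
\begin{hyp}
$f\in C^2(\R)$, $\sup f'<\infty$, and $f,f',f''$ have polynomial growth.
\end{hyp}
\begin{hyp}
$x^*\in Dom(A)$ solves $Ax^*+f(x^*)=0$, and the smallest eigenvalue of $\Lambda:=-A-f'(x^*)$ is positive.
\end{hyp}

This is the setting of \cite{GSS} without its spectral gap conditions, and we assume it throughout. Let $(a_j,e_j)$ be the eigenpairs of $\Lambda$ in increasing order. By Sturm-Liouville theory \cite{Zet}, $a_1<a_2$ and $\sum_j1/a_j<\infty$. The space $\V=Dom(\Lambda^{1/2})$, with norm $\|\Lambda^{1/2}\cdot\|$, embeds in $C[0,\ell]$. Put
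\[
S(t)=e^{-t\Lambda},\qquad Kv(t)=\int_0^tS(t-r)v(r)\,dr,\qquad |z|_t=\sup_{0\le r\le t}e^{-a_1(t-r)/8}\|z(r)\|.
\]
The map $K:\HH\to C([0,T];\h)$ is compact. With constants independent of $T$ we have $\|S(t)x\|_\V\le C(t\wedge1)^{-1/2}e^{-a_1t}\|x\|$, and the function $z=S(\cdot)x+Kv$ satisfies
\begin{equation}\label{maxreg}
\sup_t\|z(t)\|_\V+\|\dot z\|_\HH+\|\Lambda z\|_\HH\le C(\|x\|_\V+\|v\|_\HH).
\end{equation}
For $s\le T$ the controls $v_{j,s}(t)=\sqrt{2\lambda_j(s)}\,e^{-a_j(s-t)}\mathbf 1_{t\le s}\,e_j$ are orthonormal in $\HH$, and
\begin{equation}\label{Kmodes}
Kv(s)=\sum_{j\ge1}(2\lambda_j(s))^{-1/2}\langle v,v_{j,s}\rangle_\HH\,e_j.
\end{equation}
The function $\lambda_j(s)$ decreases in $s$ from $\infty$ to $a_j$ and increases with $a_j$.

For $v\in\HH$ let $W(v)=\int_0^T\langle v,dW\rangle$. The \emph{white noise on} $\LL$ is $W_\LL=W(\Pi_\LL\,\cdot)$. The stochastic convolution $KW$ has continuous paths in $C[0,\ell]$ \cite[Chapter 5]{DZ}, and
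\begin{equation}\label{OU}
\sup_s\ex\sup_{t\in[s,s+1]}\|KW(t)\|_\infty<\infty,\qquad\lim_{h\to0}\sup_s\ex\sup_{|t-s|\le h}\|KW(t)-KW(s)\|=0.
\end{equation}
The uniformity in $s$ follows from Jensen's inequality, because $KW$ is a conditional expectation of the stationary Ornstein-Uhlenbeck process. In particular $\sup_s\ex|KW|_s<\infty$. For the same reason, replacing $W$ by $W_\LL$ does not increase the expectation of a convex functional. We also use the Borell and Fernique inequalities \cite{Bog}. If $\Gamma$ is a measurable seminorm of a centered Gaussian element, with weak variance $\sigma^2$, then for an absolute constant $c$
\begin{equation}\label{fern}
\pr[\Gamma\ge\ex\Gamma+r]\le e^{-r^2/2\sigma^2},\qquad\ex\exp\big(c\,\Gamma^2/(\ex\Gamma)^2\big)\le2.
\end{equation}

Let $B(y)=f(x^*+y)-f(x^*)-f'(x^*)y$, and let $\Psi(z)$ be the solution of $y=z+KB(y)$. Then $X^\epsilon-x^*=\Psi(\sqrt\epsilon KW)$. The path produced by a control $u$ is $\Phi(u)=\Psi(Ku)$. Since $\sup f'<\infty$, the norm $\sup_{t\le T}\|\Psi(z)(t)\|_\infty$ is bounded in terms of $T$ and $\sup_{t\le T}\|z(t)\|_\infty$ \cite{Cer}.

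In the proofs we \emph{truncate $B$ at level $M$}. This means that we multiply the pointwise second derivative $B''(y)$ by a continuous cutoff that equals $1$ for $|y|\le M$ and $0$ for $|y|\ge2M$, and integrate twice from $0$. The truncated $B'$ and $B''$ are bounded, and the two equations agree as long as $\|y\|_\infty\le M$. For $M\le1$ we have $|B''|\le C$ and $|B'|\le CM$. If $|B'|\le\delta^2\le a_1/4$, then the bound $|Kv|_t\le\frac{8}{7a_1}|v|_t$ gives, uniformly in $t$,
\begin{equation}\label{contract}
|\Psi(z)-\Psi(z')-(z-z')|_t\le C\delta^2|z-z'|_t .
\end{equation}
The same holds for the norm $\sup_{r\le t}\|\cdot\|$. The smoothing estimate for $S$ then gives
\begin{equation}\label{supbound}
\sup_{r\le t}\|\Psi(z)(r)\|_\infty\le C\sup_{r\le t}\|z(r)\|_\infty.
\end{equation}

\section{Changes of Measure and Main Results}\label{Sec3}

\subsection{Resampling coordinates of the noise}
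Given a probability density $D>0$, we draw the noise from $D\,d\pr$, solve \eqref{model}, and return $D^{-1}\mathbf 1_{\tau\le T}$. This estimator is unbiased and has second moment
\[
Q=\ex[D^{-1};\tau\le T].
\]
Let $g$ be the standard normal density and $q(x)=1/(\pi(1+x^2))$ the Cauchy density. For $u\in\HH\setminus\{0\}$ put
\begin{equation}\label{block}
\hat u=\frac{u}{\|u\|_\HH},\quad\beta=\frac{\|u\|_\HH}{\sqrt\epsilon},\quad N=W(\hat u),\quad n=N-\beta,\quad D_u=\frac{\beta\,q(\beta n)}{g(N)},\quad w(u)=\frac{e^{-\beta^2/2}}{\beta}.
\end{equation}
To sample from $D_u\,d\pr$, draw a white noise $W^0$ and an independent Cauchy variable $\chi$, and use the noise $W^0+(\beta+\chi/\beta-W^0(\hat u))\hat u$. Similarly, a factor $q(W(v))/g(W(v))$ for a unit vector $v$ replaces the coordinate $W(v)$ by a Cauchy variable. From now on
\[
b=R/\sqrt\epsilon,\qquad\Delta=b^{-2}.
\]

\subsection{Small balls and all horizons}
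Fix $T_0>0$, and choose $s_0\in(0,T_0)$ and $k\ge1$ with
\begin{equation}\label{kchoice}
\lambda_*:=\lambda_1(s_0)>2\lambda_1(T_0),\qquad a_{k+1}>2\lambda_*.
\end{equation}
This is possible for any $k$ with $a_{k+1}>4\lambda_1(T_0)$. Let $\G=\{T-j\Delta:j=0,1,\dots\}\cap[s_0,T]$. For $s\in\G$ choose
\begin{equation}\label{inst}
u_s^\pm\in\arg\min\big\{\|u\|_\HH:\ \|\Phi(u)(s)\|\ge R,\ \pm\langle\Phi(u)(s),e_1\rangle\ge0\big\}.
\end{equation}
For $u=u_s^\pm$, apply the Gram-Schmidt procedure to $\hat u,v_{2,s},\dots,v_{k,s}$, and let $N,N_2,\dots,N_k$ be the resulting coordinates of $W$. Define
\begin{equation}\label{DA}
D_s^\pm=D_u\prod_{j=2}^k\frac{q(N_j)}{g(N_j)},\qquad\Sigma=\sum_{s\in\G,\,\pm}w(u_s^\pm),\qquad D=\frac12+\frac1{2\Sigma}\sum_{s\in\G,\,\pm}w(u_s^\pm)D_s^\pm.
\end{equation}
Thus half of the samples use the original noise. The other half pick a time and a sign with probability $w(u_s^\pm)/\Sigma$ and resample $k$ coordinates.

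\begin{thm}[Uniformly bounded relative error]\label{thmA}
There are $R_0,b_0,C>0$, depending only on the equation and on $T_0,s_0,k$, such that whenever $T\ge T_0$ and $b_0\sqrt\epsilon\le R\le R_0$, the scheme \eqref{DA} is well defined and
\[
Q\le CP^2,\qquad C^{-1}(1\wedge\Sigma)\le P\le C(1\wedge\Sigma).
\]
\end{thm}

The theorem applies for small $\epsilon$ to every moderate scaling $R=L\sqrt\epsilon h(\epsilon)$ of \cite{GSS}, and the horizon may depend on $\epsilon$ in any way. For fixed $T$ it replaces the rate in \eqref{old} by $2\lambda_1(T)$. It also applies to each fixed $R\le R_0$.

\subsection{Balls of arbitrary radius}
Fix $R,T>0$. Let
\[
G=\min\big\{\tfrac12\|u\|_\HH^2:\|\Phi(u)(T)\|\ge R\big\},
\]
and let $\M$ be the set of minimizers. Fix an orthonormal basis $(\psi_i)$ of $\HH$ consisting of continuous functions of time. Let $E_d$ be the span of $\psi_1,\dots,\psi_d$ and $\Pi_d$ the projection onto it. The scheme has parameters $d\le d'$ and $\eta>0$.

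Let $\Theta$ be the set of unit vectors of $E_d$ within distance $\eta$ of $\{\Pi_du/\|\Pi_du\|_\HH:u\in\M\}$, and now let $\G=\{T-j\Delta:j=0,1,\dots\}\cap[T-\eta,T]$. For $s\in[T-\eta,T]$ and $\theta\in\Theta$ put $\LL_\theta=\R\theta\oplus E_d^\perp$ and choose, measurably in $\theta$,
\begin{equation}\label{insttheta}
u_{s,\theta}\in\arg\min\big\{\|u\|_\HH:\ u\in\LL_\theta,\ \langle u,\theta\rangle_\HH\ge0,\ \|\Phi(u)(s)\|\ge R\big\}.
\end{equation}
Set $w_{s,\theta}=w(u_{s,\theta})$ for $\theta\in\Theta$ and $w_{s,\theta}=0$ otherwise, and let $\Sigma=\sum_{s\in\G}\int_\Theta w_{s,\theta}\,d\theta$, where $d\theta$ is surface measure.

With probability $1/2$ we replace $W(\psi_1),\dots,W(\psi_{d'})$ by independent Cauchy variables. Otherwise we draw $(s,\theta)$ with density $w_{s,\theta}/\Sigma$, take a white noise on $\LL_\theta$, and resample its coordinate along $u_{s,\theta}$ as in \eqref{block}.

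To compute the density, write $\Pi_dW=\rho\theta$ in polar coordinates, and let $\ex_\theta$ denote expectation for the white noise on $\LL_\theta$, for which $\rho=W(\theta)$. Then for $F\ge0$
\begin{equation}\label{polar}
\ex F=(2\pi)^{-(d-1)/2}\int\ex_\theta\big[F\rho^{d-1};\rho>0\big]\,d\theta .
\end{equation}
Since $\LL_\theta=\LL_{-\theta}$, the density of the scheme is
\begin{equation}\label{DB}
D=\frac12D_\circ+\frac{(2\pi)^{(d-1)/2}}{2\Sigma\rho^{d-1}}\sum_{s\in\G,\,\pm}w_{s,\pm\theta}D_{u_{s,\pm\theta}},\qquad D_\circ=\prod_{i=1}^{d'}\frac{q(W(\psi_i))}{g(W(\psi_i))}.
\end{equation}

\begin{thm}[Bounded relative error for every radius]\label{thmB}
Let $R,T>0$. Take $d$ large enough, then $\eta$ small enough, then $d'$ large enough, all independent of $\epsilon$. There is $C$ such that for all small $\epsilon$ the scheme \eqref{DB} is well defined and
\[
Q\le CP^2,\qquad C^{-1}\epsilon^{-(d-1)/2}\,\Sigma\le P\le C\epsilon^{-(d-1)/2}\,\Sigma.
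\]
\end{thm}

\subsection{Feedback controls in the moderate regime}
The densities above are not given by a Markovian feedback. For feedback controls, the class used in \cite{GSS}, the gap in \eqref{old} can be closed using only the eigenpairs of $\Lambda$. Time-dependent linear-quadratic controls near a rest point were already used in \cite{DSZ}.

\begin{prop}\label{propC}
Fix $T>0$ and $k\ge1$, let $R\to0$ and $b\to\infty$, and put $\varsigma=R+1/b$. Then $-b^{-2}\log P\to\lambda_1(T)$. The Girsanov estimator obtained by adding the drift
\[
2\sum_{j=1}^k\lambda_j(t+\varsigma)\,\langle X^\epsilon(t)-x^*,e_j\rangle\,e_j
\]
to \eqref{model} until time $\tau\wedge T$ satisfies $-b^{-2}\log Q\to\min\{2\lambda_1(T),\lambda_{k+1}(T)\}$. No Girsanov estimator whose drift is adapted and takes values in $\operatorname{span}\{e_1,\dots,e_k\}$ has a larger rate.
\end{prop}

Hence asymptotic optimality can be achieved by forcing the first $k$ modes if and only if $\lambda_{k+1}(T)\ge2\lambda_1(T)$.

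\section{Pre-asymptotic Analysis of the Scheme}\label{Sec4}

In this section $B$ is truncated, and $\Psi$, $\Phi$ and $y$ refer to the truncated equation. We first prove three lemmas that serve both theorems.

\subsection{Expansion around an extremal}
Let $\phi=\Phi(u)$, and let $\p_s(u)$ be the solution on $[0,s]$ of the adjoint equation
\begin{equation}\label{adj}
\dot p=\Lambda p-B'(\phi)p
\end{equation}
with terminal value $\phi(s)$, extended by $0$ to $(s,T]$. It is the gradient in $\HH$ of $u\mapsto\frac12\|\Phi(u)(s)\|^2$. By \eqref{maxreg}, both $\phi$ and $\p_s(u)$ belong to $H^1((0,s);\h)\cap L^2((0,s);Dom(\Lambda))$ and to $C([0,s];\V)$. Moreover
\begin{equation}\label{speed}
\tfrac12\tfrac{d}{dt}\|\phi\|^2=-\|\phi\|_\V^2+\langle\phi,B(\phi)+u\rangle.
\end{equation}

\begin{dfn}
Let $\LL\subset\HH$ be closed and of finite codimension. A control $u$ is an \emph{extremal at time $s$ in} $\LL$ if $\|\phi(s)\|=R$ and $u=\Pi_\LL p$, where $p=\mu\,\p_s(u)$ for some $\mu>0$. It is \emph{$(C_0,c_0)$-regular} if the following hold for all $t\le s$:
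\begin{enumerate}
\item[(R1)] $R\le C_0$, $|B''|\le C_0$, and $\Psi$ is $C_0$-Lipschitz for $|\cdot|_t$;
\item[(R2)] $\mu$ and $\|u\|_\HH/R$ lie in $[C_0^{-1},C_0]$, and
\[
\|p(t)\|_\infty+\|u(t)\|\le C_0Re^{-a_1(s-t)/2},\qquad\|\mu\phi(t)-p(t)\|\le C_0R\sqrt{s-t};
\]
\item[(R3)] $\|\phi(t)\|\le R\big(1-c_0((s-t)\wedge1)\big)$.
\end{enumerate}
\end{dfn}

Fix a regular extremal, and note that $\beta/b\in[C_0^{-1},C_0]$. Write $W_\LL=N\hat u+W^\perp$. Here $W^\perp$ is the white noise on $\LL\ominus\R u$, and it is independent of $N$. Put
\[
y=\Psi(\sqrt\epsilon KW_\LL),\qquad\zeta=\frac{y-\phi}{\sqrt\epsilon},\qquad m(t)=\frac{W^\perp(p\mathbf 1_{[t,s]})}{\sqrt\epsilon},\qquad m^*=\sup_{s-\Delta\le t\le s}|m(t)|.
\]
Since $\sqrt\epsilon KW_\LL=Ku+\sqrt\epsilon(nK\hat u+KW^\perp)$, condition (R1) gives
\begin{equation}\label{zeta}
|\zeta|_t\le C(|n|+|KW^\perp|_t).
\end{equation}
With $W$ in place of $W^\perp$, the process $m$ would be a Brownian motion run backwards from $s$, with variance at most $Cb^2(s-t)$. Therefore
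\begin{equation}\label{mbound}
\ex\sup_{s-h\le t\le s}|m(t)|\le Cb\sqrt h .
\end{equation}
By \eqref{fern}, every exponential moment of $m^*$ is bounded uniformly in $b$.

\begin{lem}\label{expansion}
For $t\le s$,
\begin{equation}\label{identity}
\frac{\mu}{2\epsilon}\big(\|y(t)\|^2-\|\phi(t)\|^2\big)=\beta n(1-\vartheta(t))-m(t)+\frac\mu2\|\zeta(t)\|^2+r(t),
\end{equation}
where $\vartheta$ is deterministic, $|\vartheta(t)|\le C(s-t)$, and $|r(t)|\le Cb\sqrt{s-t}\,\|\zeta(t)\|+CR|\zeta|_s^2$. Consequently, if $n<0$ and $\|y(t)\|\ge R(1-\Delta)$ for some $t\in[s-\Delta,s]$, then for this $t$
\begin{equation}\label{window}
(1-C\Delta)\beta|n|\le C+m^*+\frac\mu2\|\zeta(t)\|^2+C\|\zeta(t)\|+CR|\zeta|_s^2.
\end{equation}
The constants here and in \eqref{zeta}, \eqref{mbound} depend only on $C_0$ and $\Lambda$.
\end{lem}
\begin{proof}
The left side of \eqref{identity} equals
\[
\epsilon^{-1/2}\langle p,\zeta\rangle+\epsilon^{-1/2}\langle\mu\phi-p,\zeta\rangle+\tfrac\mu2\|\zeta\|^2,
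\]
and the middle term is at most $C_0b\sqrt{s-t}\,\|\zeta(t)\|$ in absolute value. In the mild sense,
\[
d\zeta=\big(-\Lambda\zeta+B'(\phi)\zeta+\mathcal R+n\hat u\big)dt+dW^\perp,\qquad|\mathcal R|\le C\sqrt\epsilon\,\zeta^2\ \text{pointwise}.
\]
We test this equation against $p$, which the regularity of $p$ permits, and use \eqref{adj}:
\[
\langle p(t),\zeta(t)\rangle=n\int_0^t\langle p,\hat u\rangle+W^\perp(p\mathbf 1_{[0,t]})+\int_0^t\langle p,\mathcal R\rangle .
\]
Since $\Pi_\LL p=u$, we have $\int_0^s\langle p,u\rangle=\|u\|_\HH^2$ and $W^\perp(p)=0$. After division by $\sqrt\epsilon$, the first two terms are therefore $\beta n(1-\vartheta(t))-m(t)$, with $\vartheta(t)=\|u\|_\HH^{-2}\int_t^s\langle p,u\rangle$. The third is bounded by $C\int_0^s\|p\|_\infty\|\zeta\|^2\le CR|\zeta|_s^2$. This proves \eqref{identity}. In the situation of \eqref{window} we have $\|y(t)\|^2\ge R^2-2\epsilon$ and $\|\phi(t)\|\le R$, so the left side of \eqref{identity} is at least $-\mu$.
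\end{proof}

The next lemma integrates out the coordinate $N$.

\begin{lem}\label{integral}
Let $\beta\ge1$ and $\Xi\ge0$. Let $J$ be the union of $[0,\infty)$ and $\{n\in[-3\beta/2,0):\beta|n|-n^2/2\le\Xi\}$. Then, with an absolute constant $C$,
\[
\ex[D_u^{-1};n\in J]\le Cw(u)^2(1+\Xi)^3e^{2\Xi}.
\]
\end{lem}
\begin{proof}
The expectation equals $\frac{1}{2\beta}e^{-\beta^2}\int_Je^{-2\beta n-n^2}(1+\beta^2n^2)\,dn$. The integral over $[0,\infty)$ is at most $C/\beta$. On the rest of $J$ the exponential is at most $e^{2\Xi}$. There we also have $\beta|n|\le4\Xi$, because
\begin{equation}\label{xn}
\beta|n|-n^2/2\ge\beta|n|/4\ge n^2/6\qquad\text{for }|n|\le3\beta/2.
\end{equation}
\end{proof}

For lower bounds on $P$ we need events that determine the time of the \emph{first} exit up to $O(\Delta)$.

\begin{lem}\label{first}
There are $M_1,M_2,b_0,c>0$, depending only on $C_0,c_0,\Lambda$, with the following property. Let $b\ge b_0$ and $I_u=\{M_1\le\beta n\le M_1+1\}$. Then $\pr[I_u]\ge c\,w(u)$, and there is an event $\Omega_u\in\sigma(W^\perp)$ of probability at least $3/4$ such that on $\Omega_u\cap I_u$
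\[
\|y(s)\|\ge R,\qquad\|y(t)\|<R\quad\text{for all $t\ge0$ with }M_2\Delta\le s-t\le b.
\]
\end{lem}
\begin{proof}
Put $c'=c_0/(4C_0)$. Let $\Omega_u$ be the event on which
\[
|KW^\perp|_s\le M_0,\qquad|m(t)|\le M_0+c'b^2(s-t)\ \text{ for all }t\le s,\qquad\sup_{s-b\le t\le s}|KW^\perp|_t\le c''b,
\]
where $M_0\ge1$ is large and $c''$ is small. The first condition fails with probability at most $C/M_0$. By \eqref{mbound} with $h=2^i\Delta$, the second fails with probability at most
\[
\frac{C}{M_0}+\sum_{i\ge1}\frac{C2^{i/2}}{M_0+c'2^{i-1}},
\]
which tends to $0$ as $M_0\to\infty$. Chebyshev's inequality on unit intervals shows that the third fails with probability $O(1/b)$. So $\pr[\Omega_u]\ge3/4$ for suitable $M_0$ and large $b$.

On $\Omega_u\cap I_u$ we have $|n|\le1$ for large $b$, and hence $|\zeta|_s\le CM_0$. At $t=s$ the right side of \eqref{identity} is at least $M_1-CM_0^2$. We fix $M_1$ so that this is positive. For $s-t\le1$ put $x=b^2(s-t)$. Then (R3) and \eqref{identity} give
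\[
\frac{\mu}{2\epsilon}\big(\|y(t)\|^2-R^2\big)\le-2c'x+c'x+C\big(M_1+M_0^2+M_0\sqrt x\big),
\]
which is negative for $x\ge M_2$ if $M_2$ is large. For $1\le s-t\le b$, \eqref{zeta} gives $\|\zeta(t)\|<c_0b$ if $c''$ is small, and then $\|y(t)\|<R$ by (R3). Finally, $I_u$ confines $N$ to an interval of length $1/\beta$ on which $g\ge ce^{-\beta^2/2}$.
\end{proof}

\subsection{Performance analysis for small balls}
For the rest of this section $\LL=\HH$, and the truncation level $M\le1$ is chosen so that $|B'|\le\delta^2$. We take $\delta$ small, then $R_0\le\delta$ small, and then $b_0$ large. The constants $C,c$ do not depend on $\delta,\epsilon,R,T$ or $s$, while $C_\delta$ may depend on $\delta$. We abbreviate $\lambda_j=\lambda_j(s)$ and $v_j=v_{j,s}$. Uniformly in $s\ge s_0$,
\begin{equation}\label{gaps}
a_1\le\lambda_1\le\lambda_*,\qquad\lambda_1/\lambda_j\le1-c\quad(j\ge2),\qquad\lambda_1/\lambda_j\le\tfrac12-c\quad(j>k).
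\end{equation}
The second bound holds because $\lambda_1/\lambda_2$ is continuous in $s$, is less than $1$, and tends to $a_1/a_2<1$. The third follows from \eqref{kchoice}.

\begin{lem}\label{small}
The minimizers \eqref{inst} exist and are the same for the truncated and the original equation. They are $(C_0,c_0)$-regular extremals, with $C_0,c_0$ independent of $\delta,R,s,T$, and
\[
\big\|u_s^\pm\mp R\sqrt{2\lambda_1}\,v_1\big\|_\HH\le C\delta R,\qquad|\mu-2\lambda_1|\le C\delta.
\]
\end{lem}
\begin{proof}
Since $\|Kv\|_\HH\le\|v\|_\HH/a_1$, we have $\|B(\Phi(u))\|_\HH\le C\delta^2\|u\|_\HH$. Hence by \eqref{maxreg}
\begin{equation}\label{near}
\sup_t\|\Phi(u)(t)-Ku(t)\|_\V\le C\delta^2\|u\|_\HH .
\end{equation}
Let $u^0=\pm R\sqrt{2\lambda_1}\,v_1$. Its linear response on $[0,s]$ is $\phi^0(t)=Ku^0(t)=\pm R\frac{\sinh a_1t}{\sinh a_1s}e_1$. By \eqref{near}, the control $(1+C\delta^2)u^0$ is admissible, and a minimizer $u$ exists because $K$ is compact. Controls of norm $O(R_0)$ produce paths with $\|\phi\|_\infty\le M$, so the truncation does not affect the minimizers. By \eqref{near} and \eqref{Kmodes},
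\[
R^2(1-C\delta^2)\le\|Ku(s)\|^2\le\frac{\|u\|_\HH^2}{2\lambda_1}-\Big(\frac1{2\lambda_1}-\frac1{2\lambda_2}\Big)\big\|u-\langle u,v_1\rangle_\HH v_1\big\|_\HH^2 .
\]
Since $\|u\|_\HH^2\le2\lambda_1R^2(1+C\delta^2)$, this inequality, \eqref{gaps} and the sign constraint give $\|u-u^0\|_\HH\le C\delta R$. Hence $\sup_{t\le s}\|\phi-\phi^0\|_\V\le C\delta R$, and the sign constraint is inactive. We have $\|\phi(s)\|=R$, since otherwise $u$ could be scaled down. The multiplier rule gives $u=p=\mu\p_s(u)$.

Gronwall's inequality gives $\|\p_s(u)(t)\|\le Re^{-(a_1-\delta^2)(s-t)}$. Inserting this in the mild form of \eqref{adj}, we get
\[
\|\p_s(u)(t)\|_\V\le CRe^{-a_1(s-t)/2},\qquad\big\|\p_s(u)(t)\mp Re^{-a_1(s-t)}e_1\big\|\le C\delta Re^{-a_1(s-t)/2}.
\]
Comparison with $u^0$ yields $\mu=2\lambda_1+O(\delta)$ and $\sup_{t\le s}\|u-u^0\|\le C\delta R$. By \eqref{maxreg}, $\dot\phi$ and $\dot p$ have norm at most $CR$ in $L^2((0,s);\h)$. Since $p(s)=\mu\phi(s)$, (R2) follows. Condition (R1) follows from \eqref{contract}.

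On $[s-s_0/2,s]$ we have $\frac12\frac d{dt}\|\phi^0\|^2\ge a_1\|\phi^0\|^2\ge cR^2$. By \eqref{speed}, the same quantity for $\phi$ differs from this by $O(\delta R^2)$. For $t\le s-s_0/2$ we have $\|\phi(t)\|\le R(e^{-a_1s_0/2}+C\delta)$. These two facts give (R3).
\end{proof}

\begin{lem}\label{second}
Let $u=u_s^\pm$, and let $A_s^\pm$ be the event that $N\ge-\beta/2$ and $\|y(t)\|\ge R(1-\Delta)$ for some $t\in[s-\Delta,s]$. Then
\[
\ex\big[(D_s^\pm)^{-1};A_s^\pm\big]\le C_\delta w(u)^2,\qquad\pr[A_s^\pm]\le C_\delta w(u).
\]
\end{lem}
\begin{proof}
Put
\[
\Gamma=|KW^\perp|_s+\delta^{-1}|W^\perp(v_1)|+\delta^{-1}\sup_{s-\Delta\le t\le s}\|KW^\perp(t)-KW^\perp(s)\|.
\]
The variable $W^\perp(v_1)=W^\perp(v_1\mp\hat u)$ has standard deviation at most $C\delta$. Together with \eqref{OU}, this gives $\ex\Gamma\le C$ for $b\ge b_0$. So $\ex e^{c\Gamma^2}\le2$.

For $t\in[s-\Delta,s]$ we have $K\hat u(t)=\pm(2\lambda_1)^{-1/2}e_1+O(\delta)$. Hence \eqref{contract} and \eqref{Kmodes} give, in $\h$,
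\[
\zeta(t)=\pm\frac{n}{\sqrt{2\lambda_1}}e_1+\sum_{j\ge2}\frac{W^\perp(v_j)}{\sqrt{2\lambda_j}}e_j+O\big(\delta(|n|+\Gamma)\big).
\]
Since $\mu=2\lambda_1+O(\delta)$, it follows that
\[
\frac\mu2\|\zeta(t)\|^2\le\frac{n^2}2+\mathcal Q+C\delta(n^2+\Gamma^2),\qquad\mathcal Q=\sum_{j\ge2}\frac{\lambda_1}{2\lambda_j}W^\perp(v_j)^2.
\]
On $A_s^\pm\cap\{n<0\}$ we have $|n|\le3\beta/2$. We insert the last bound in \eqref{window}, use $\|\zeta\|\le\delta\|\zeta\|^2+1/\delta$ and $R\le\delta$, and absorb the terms $C\delta(n^2+\beta|n|)$ by \eqref{xn}. The result is
\[
\beta|n|-\frac{n^2}2\le\Xi:=(1+C\delta)\big(C_\delta+m^*+\mathcal Q+C\delta\Gamma^2\big).
\]

The variables $\Xi$ and $N_2,\dots,N_k$ depend only on $W^\perp$. The orthonormal vectors $v_2,\dots,v_k$ lie in the span of $\hat u,v_2,\dots,v_k$, so Bessel's inequality gives $\sum_{j=2}^kN_j^2\ge\sum_{j=2}^kW^\perp(v_j)^2$. Also $g(x)/q(x)\le C_\delta e^{-(1-\delta)x^2/2}$. Applying Lemma \ref{integral} conditionally on $W^\perp$, we obtain
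\[
\ex\big[(D_s^\pm)^{-1};A_s^\pm\big]\le C_\delta w(u)^2\,\ex\exp\Big(3m^*+C\delta\Gamma^2+\sum_{j\ge2}c_jW^\perp(v_j)^2\Big),
\]
where $c_j$ is the positive part of $(1+C\delta)\lambda_1/\lambda_j-\frac{1-\delta}2\mathbf 1_{j\le k}$. By \eqref{gaps} there is $\varrho>1$, independent of small $\delta$, such that $2\varrho c_j\le1-c$ for all $j$. Moreover $\sum_jc_j\le C\sum_j\lambda_*/a_j<\infty$. By convexity,
\[
\ex\exp\Big(\varrho\sum_jc_jW^\perp(v_j)^2\Big)\le\ex\exp\Big(\varrho\sum_jc_jW(v_j)^2\Big)=\prod_j(1-2\varrho c_j)^{-1/2}\le C.
\]
H\"older's inequality now proves the first claim for small $\delta$. The second follows from the Cauchy-Schwarz inequality, because $\ex D_s^\pm=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $s\in\G$ let $\Sigma_s$ be the part of the sum $\Sigma$ over grid points $s'\le s$. By Lemma \ref{small}, $\beta^2/2=(\lambda_1(s)+O(\delta))b^2$. So every weight lies in $[e^{-3\lambda_*b^2},e^{-cb^2}]$, and $\Sigma_s\ge c(1+s)e^{-3\lambda_*b^2}$.

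\emph{Step 1: negligible events.} Let $\B_1(s)$ be the event that the truncated and original solutions differ on $[0,s]$. By \eqref{supbound}, \eqref{OU} and \eqref{fern}, its probability is at most $C(1+s)e^{-cM^2b^2/R_0^2}$.

Let $\B_2(s)$ be the event that, for some grid point $s'\le s$, both controls $u_{s'}^\pm$ have $N<-\beta/2$. The sum of these two coordinates has standard deviation at most $C\delta$, so $\pr[\B_2(s)]\le C(1+s)b^2e^{-cb^2/\delta^2}$. For small $\delta$ and $R_0$ we therefore have
\begin{equation}\label{bad}
\pr[\B_1(s)\cup\B_2(s)]\le(1+s)e^{-7\lambda_*b^2}\le e^{-cb^2}(\Sigma_s\wedge\Sigma_s^2).
\end{equation}

Let $\B_3=\{\sup_{t\le s_0}\|y(t)\|\ge R(1-\Delta)\}$. The weak variance of $\sup_{t\le s_0}\|KW(t)\|$ is $1/(2\lambda_*)$. So \eqref{contract}, \eqref{fern} and \eqref{kchoice} give
\[
\pr[\B_3]\le e^{-(\lambda_*-C\delta)b^2}\le w(u_T^+)^2\le\Sigma^2.
\]
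Now fix $\delta$ and $R_0$. From here on $C$ and $c$ may depend on them.

\emph{Step 2: the second moment.} Outside $\B_1(T)\cup\B_2(T)\cup\B_3$, the event $\{\tau\le T\}$ is contained in the union of the $A_s^\pm$. We have $D\ge1/2$ and $D\ge w(u_s^\pm)D_s^\pm/(2\Sigma)$. Lemma \ref{second} gives
\[
Q\le C\Sigma^2+2\Sigma\sum_{s,\pm}\frac{\ex[(D_s^\pm)^{-1};A_s^\pm]}{w(u_s^\pm)}\le C\Sigma^2.
\]
Since also $Q\le2$, we conclude that $P^2\le Q\le C(1\wedge\Sigma)^2$.

\emph{Step 3: the lower bound.} The same covering gives, for $s\in\G$,
\begin{equation}\label{early}
\pr\Big[\sup_{t\le s}\|y(t)\|\ge R(1-\Delta)\Big]\le C_1\Sigma_s+e^{-cb^2}
\end{equation}
with a constant $C_1\ge1$. Let $s_*$ be the largest grid point with $C_1\Sigma_{s_*}\le1/16$. The individual weights are small, so $s_*$ exists and $\Sigma_{s_*}\ge c(1\wedge\Sigma)$.

Take $u=u_s^\pm$ with $s\le s_*$. Lemma \ref{first} does not cover the times $t\le s-b$, so we treat them by comparison with $y^0=\Psi(\sqrt\epsilon KW^\perp)$. By (R2), $|K\hat u|_t\le Ce^{-a_1(s-t)/2}$. Hence on $\{|N|\le2\beta\}$
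\[
\|y(t)-y^0(t)\|\le CRe^{-a_1b/2}\le R\Delta/4\qquad(t\le s-b).
\]
Let $\Omega_u'\in\sigma(W^\perp)$ be the event that $\|y^0(t)\|<R(1-\Delta/2)$ for all $t\le s-b$. If $\Omega_u'$ fails and $|N|\le2\beta$, then the event in \eqref{early} occurs. By the independence of $N$ and $W^\perp$, it follows that $\pr[\Omega_u']\ge3/4$.

The event $\Omega_u\cap\Omega'_u\cap I_u$ thus has probability at least $c\,w(u)$. On it the first exit time of $y$ lies in $[s-M_2\Delta,s]$. Consequently each outcome belongs to at most $2(M_2+1)$ of these events, and $y$ exits by time $s_*$ with probability at least $c\Sigma_{s_*}$. Subtracting $\pr[\B_1(s_*)]$ and using \eqref{bad}, we obtain $P\ge c(1\wedge\Sigma)$. Together with Step 2, this proves the theorem.
\end{proof}

\section{Balls of Arbitrary Radius}\label{Sec5}

Fix $R$ and $T$. By the a priori bound of Section \ref{Sec2} and \eqref{fern}, we can truncate $B$ at a level so high that two things hold. Paths of controls with $\frac12\|u\|_\HH^2\le G+1$ are unchanged, and the solution of \eqref{model} is changed on $[0,T]$ with probability $O(e^{-3G/\epsilon})$. We work with this truncation. Condition (R1) then holds by Gronwall's inequality.

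The set $\M$ may be a continuum and its elements may be degenerate. The point of the scheme is that conditioning on the direction $\theta$ removes both difficulties.

We use the backward uniqueness theorem of Lions and Malgrange \cite{LM} in the following form. If $z\in H^1((0,T);\h)\cap L^2((0,T);Dom(\Lambda))$ satisfies $\|\dot z+\Lambda z\|\le C\|z\|$ and $z(T)=0$, then $z\equiv0$.

\begin{lem}\label{Mlem}
(a) Every $u\in\M$ is an extremal at time $T$ in $\HH$. Its path satisfies $\|\phi(t)\|<R$ for $t<T$, and $\frac d{dt}\|\phi\|^2>0$ at $t=T$.

(b) Suppose that $t_i\le T$, $\limsup\frac12\|u_i\|_\HH^2\le G$ and $\liminf\|\Phi(u_i)(t_i)\|\ge R$. Then $t_i\to T$, and every subsequence of $(u_i)$ has a further subsequence converging in norm to an element of $\M$. In particular $\M$ is nonempty and compact.
\end{lem}
\begin{proof}
Suppose that $\|\Phi(u)(t)\|\ge R$. The control that vanishes on $[0,T-t]$ and then follows $u|_{[0,t]}$ is admissible for $G$. Hence
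\begin{equation}\label{delay}
\int_0^t\|u\|^2\ge2G.
\end{equation}

(a) Scaling gives $\|\phi(T)\|=R$, and the multiplier rule gives $u=p=\mu\p_T(u)$ with $\mu>0$. The function $p$ is continuous and $p(T)\ne0$, so \eqref{delay} fails for $t<T$. Thus $\|\phi(t)\|<R$ for $t<T$. Differentiation, using \eqref{adj}, shows that
\[
H=\tfrac12\|p\|^2-\langle\Lambda^{1/2}p,\Lambda^{1/2}\phi\rangle+\langle p,B(\phi)\rangle
\]
is constant in time. So $H=\frac12\|p(0)\|^2\ge0$. By \eqref{speed}, at $t=T$ we have $\frac\mu2\frac d{dt}\|\phi\|^2=H+\frac12\|p(T)\|^2>0$.

(b) Along a subsequence, $t_i\to t$ and $u_i\to u$ weakly. Since $K$ is compact, $\|\Phi(u)(t)\|\ge R$. Then \eqref{delay} gives $2G\le\int_0^t\|u\|^2\le\|u\|_\HH^2\le2G$, so the convergence is strong and the delayed control belongs to $\M$. By (a), the delayed control solves \eqref{adj} with nonzero terminal value. By backward uniqueness, applied in reversed time, it cannot vanish at time $0$. Hence $t=T$ and $u\in\M$.
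\end{proof}

By the It\^o-Nisio theorem \cite{Bog} and the compactness of $\M$,
\[
\omega_d:=\frac1d+\ex\sup_{t\le T}\|KW_{E_d^\perp}(t)\|+\sup_{u\in\M}\|u-\Pi_du\|_\HH\longrightarrow0\qquad(d\to\infty).
\]

\begin{lem}\label{thetalem}
There is $C_0$, independent of $d$, with the following property. For every large $d$ there is $c_0>0$ such that, for all small $\eta$, the minimizers \eqref{insttheta} exist and are $(C_0,c_0)$-regular extremals at time $s$ in $\LL_\theta$. Moreover $\sup_{s,\theta}\dist(u_{s,\theta},\M)\to0$ as $\eta\to0$.
\end{lem}
\begin{proof}
Fix $d$ with $\omega_d<\sqrt{G}$. Arguing by contradiction and using the compactness of $\M$, it suffices to prove the assertions along a subsequence of any sequence $s_i\to T$, $\theta_i\to\Pi_du^*/\|\Pi_du^*\|_\HH$ with $u^*\in\M$.

Since $\langle\p_T(u^*),u^*\rangle_\HH>0$, we have $\|\Phi((1+\kappa)u^*)(T)\|>R$ for small $\kappa>0$. So
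\[
(1+\kappa)\big(\|\Pi_du^*\|_\HH\,\theta_i+u^*-\Pi_du^*\big)
\]
is admissible for large $i$. Hence the minimizers $u_i$ exist and $\limsup\frac12\|u_i\|_\HH^2\le G$. By Lemma \ref{Mlem}(b) we may assume that $u_i\to u\in\M$. Then $\Pi_du_i\to\Pi_du\neq0$. So the sign constraint is inactive and $\theta_i\to\Pi_du/\|\Pi_du\|_\HH$. Also $\|\phi_i(s_i)\|=R$ by scaling.

By \eqref{maxreg} and Gronwall's inequality, $\phi_i\to\phi$ in $C([0,T];\V)$ and
\[
\sup_{t\le s_i}\|\p_{s_i}(u_i)(t)-\p_T(u)(t)\|\to0.
\]
Therefore $\Pi_{\LL_{\theta_i}}\p_{s_i}(u_i)\to u/\mu\ne0$ in $\HH$. The multiplier rule shows that $u_i$ is an extremal, with $\mu_i\to\mu$. The difference $p_i-u_i$ lies in $E_d$ and tends to $0$ in $\HH$. As $d$ is fixed, it tends to $0$ uniformly in time.

The multiplier $\mu=\|u\|_\HH/\|\p_T(u)\|_\HH$ is continuous and positive on $\M$. So \eqref{maxreg} gives (R2) for large $i$, with a constant that does not depend on $d$. Finally, \eqref{speed} shows that $\frac d{dt}(\|\phi_i\|^2-\|\phi\|^2)\to0$ uniformly on $[0,s_i]$. With Lemma \ref{Mlem}(a), this gives (R3) for large $i$, with $c_0$ independent of $i$.
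\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We take $\eta$ so small that Lemma \ref{thetalem} applies and $\dist(u_{s,\theta},\M)\le\omega_d$. Then $u=u_{s,\theta}$ satisfies
\[
\|\hat u-\Pi_d\hat u\|_\HH\le C\omega_d,\qquad\langle\hat u,\theta\rangle_\HH\ge1-C\omega_d,
\]
with $C$ independent of $d$.

\emph{Step 1: the second moment for fixed $(s,\theta)$.} By \eqref{window} and \eqref{zeta}, if $\epsilon$ is small, $n<0$, and $\|y(t)\|\ge R$ for some $t\in[s-\Delta,s]$, then
\[
\tfrac34\beta|n|\le m^*+C_2\big(1+n^2+|KW^\perp|_s^2\big),
\]
where $C_2\ge1$ does not depend on $d$. Put $\gamma=1/(4C_2)$. Let $A_{s,\theta}$ be the event that $n\ge-\gamma\beta$ and $\|y(t)\|\ge R$ for some $t\in[s-\Delta,s]$. On $A_{s,\theta}\cap\{n<0\}$ we get
\[
\beta|n|\le\Xi:=2m^*+2C_2(1+|KW^\perp|_s^2).
\]
Under $\ex_\theta$,
\[
W^\perp=W_{E_d^\perp}+\rho\big(\theta-\langle\theta,\hat u\rangle_\HH\hat u\big)-W(\hat u-\Pi_d\hat u)\,\hat u,
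\]
and $\|\theta-\langle\theta,\hat u\rangle_\HH\hat u\|_\HH=\|\hat u-\Pi_d\hat u\|_\HH$. Hence $\ex_\theta|KW^\perp|_s\le C\omega_d$. For large $d$, \eqref{fern} gives $\ex_\theta e^{3\Xi}\le C$. Lemma \ref{integral} then yields
\begin{equation}\label{fibre}
\ex_\theta\big[D_{u_{s,\theta}}^{-1};A_{s,\theta}\big]\le Cw_{s,\theta}^2.
\end{equation}

\emph{Step 2: localization.} Let $\kappa\in(0,1\wedge G)$, to be chosen after $d$ and $\eta$, and put $v=\sqrt\epsilon\,\Pi_{d'}W$. Let $\B$ be the union of the following events:
\begin{enumerate}
\item[(i)] the truncation changes the solution;
\item[(ii)] $\sup_{t\le T}\|y(t)-\Phi(v)(t)\|>\kappa$;
\item[(iii)] $\theta\in\Theta$, and $\sqrt\epsilon\,|W(\hat u-\Pi_d\hat u)|>\gamma\sqrt{2G}/4$ for $u=u_{s,\theta}$ and some $s\in\G$.
\end{enumerate}
Given $\theta$, the Gaussian variable in (iii) has variance at most $C\omega_d^2$. So (iii) has probability $O(\epsilon^{-1}e^{-3G/\epsilon})$ if $d$ is large. Since $\Psi$ is Lipschitz, \eqref{fern} shows that (ii) has probability $O(e^{-3G/\epsilon})$ if $d'$ is large, depending on $\kappa$. Thus $\pr[\B]=O(\epsilon^{-1}e^{-3G/\epsilon})$. Now $D_\circ\ge c$, and $g^2/q$ is a polynomial times $e^{-x^2}$. It follows that
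\begin{equation}\label{wide}
\ex\Big[D_\circ^{-1};\ \B\cup\{\tfrac12\|v\|_\HH^2>G+\kappa\}\Big]\le Ce^{-(2G+\kappa)/\epsilon}.
\end{equation}

Suppose that $\tau\le T$ and that the event in \eqref{wide} does not occur. Then $\|\Phi(v)(\tau)\|\ge R-\kappa$ and $\frac12\|v\|_\HH^2\le G+\kappa$. For small $\kappa$, Lemma \ref{Mlem}(b) shows that $\tau\ge T-\eta$. It also shows that $v$ is so close to $\M$ that $\theta\in\Theta$ and $|\sqrt\epsilon\rho-\sqrt{2G}|\le2\omega_d$. Choose $s\in\G$ with $\tau\in[s-\Delta,s]$, and let $u=u_{s,\theta}$. For large $d$,
\[
\sqrt\epsilon N=\sqrt\epsilon\rho\langle\theta,\hat u\rangle_\HH+\sqrt\epsilon\,W(\hat u-\Pi_d\hat u)\ge(1-\gamma/4)\sqrt{2G}-C\omega_d\ge(1-\gamma)\|u\|_\HH.
\]
So $A_{s,\theta}$ occurs and $\rho\le C\epsilon^{-1/2}$. Combining \eqref{polar}, \eqref{DB}, \eqref{fibre} and \eqref{wide}, we get
\begin{align}
Q&\le Ce^{-(2G+\kappa)/\epsilon}+C\epsilon^{-(d-1)}\Sigma\sum_{s\in\G}\int_\Theta\frac{\ex_\theta[D_{u_{s,\theta}}^{-1};A_{s,\theta}]}{w_{s,\theta}}\,d\theta\notag\\
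&\le Ce^{-(2G+\kappa)/\epsilon}+C\epsilon^{-(d-1)}\Sigma^2.\label{QB}
\end{align}

\emph{Step 3: the lower bound.} For small $\epsilon$ we have $b\ge T$, so Lemma \ref{first} covers all times. Fix $\theta\in\Theta$ and let $u=u_{s,\theta}$. Under $\ex_\theta$, the event $\Omega_u\cap\{|W^\perp(\theta)|\le3\}\cap I_u$ has probability at least $c\,w_{s,\theta}$. On it the first exit time of $y$ lies in $[s-M_2\Delta,s]$, and
\[
\rho=N\langle\hat u,\theta\rangle_\HH+W^\perp(\theta)\ge c\epsilon^{-1/2}.
\]
As $s$ ranges over $\G$, each outcome belongs to at most $M_2+1$ of these events. By \eqref{polar},
\[
P\ge c\,\epsilon^{-(d-1)/2}\Sigma-Ce^{-3G/\epsilon}.
\]
The last assertion of Lemma \ref{thetalem}, applied with $s=T$ and with arbitrarily small values of $\eta$, gives $\Sigma\ge e^{-(G+o(1))/\epsilon}$. The exponential error terms here and in \eqref{QB} are therefore negligible. Thus $P^2\le Q\le C\epsilon^{-(d-1)}\Sigma^2\le CP^2$.
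\end{proof}

\section{The Case of a Double-Well Potential}\label{Sec6}

Consider the Allen-Cahn equation, $\mathcal A=\partial_\xi^2$ and $f(x)=x-x^3$, with Neumann conditions and $x^*=1$. Then $a_j=2+((j-1)\pi/\ell)^2$, and the condition $3a_1<a_2$ of \cite{GSS} means $\ell<\pi/2$. Theorem \ref{thmA} applies for every $\ell$, with any integer
\[
k>\frac\ell\pi\Big(\frac{8}{1-e^{-4T_0}}-2\Big)^{1/2}.
\]
For $\ell=T_0=1$ one can take $k=1$, so that a single coordinate is resampled.

Theorem \ref{thmB} also covers balls that contain the saddle $0$ and the other well $-1$. With periodic conditions, an instanton that is not constant in space belongs to a circle of instantons. The theorem covers this case as well.

\section{Conclusions and Future Work}\label{Sec7}

The exit problem for \eqref{model} admits schemes with bounded relative error: uniformly in the horizon for small balls, and at each fixed horizon for all balls. We have not proved a bound that is uniform in $T$ for balls of arbitrary radius. This seems to need a new idea when the ball contains a saddle, since long instantons may stay near it and the constant in (R1) is then no longer uniform.

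Our results concern the sampling variance in continuous time. The scheme of Theorem \ref{thmA} requires $O(Tb^2)$ deterministic minimizers, computed once, and its likelihood ratio has that many terms. The scheme of Theorem \ref{thmB} also requires a quadrature in dimension $d-1$, and our compactness argument gives no explicit value of $d$. We have not analyzed discretization errors or the effect of computing the minimizers approximately, and we have not run simulations.

\appendix
\section{Proof of Proposition \ref{propC}}\label{App}

Let $Y=(X^\epsilon-x^*)/\sqrt\epsilon$. Truncate $B$ so that $|B'|\le\delta^2$. By \eqref{supbound} and \eqref{fern}, this changes the solution with probability $O(e^{-c_\delta/\epsilon})$, and $1/\epsilon\gg b^2$. By \eqref{contract}, the truncated solution satisfies $\sup_t\|Y-KW\|\le C\delta b$ outside an event of probability $O(e^{-cb^2/\delta^2})$. Since $\delta$ is arbitrary, $Y/b$ and $KW/b$ are exponentially equivalent at speed $b^2$.

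Hence $Y/b$ satisfies the Gaussian large deviation principle in $C([0,T];\h)$, in which the path $Kv$ has cost $\frac12\|v\|_\HH^2$ \cite{DZ,DeZ}. By \eqref{Kmodes}, the least cost of visiting $x$ by time $T$ is $\sum_j\lambda_j(T)\langle x,e_j\rangle^2$. In particular $-b^{-2}\log P\to\lambda_1(T)$.

\emph{The feedback.} Put $Y_j=\langle Y,e_j\rangle$ and $l_j(t)=\lambda_j(t+\varsigma)$. Then $\dot l_j=2a_jl_j-2l_j^2$. On $\{\tau\le T\}$, It\^o's formula for $l_jY_j^2$ shows that the Girsanov density $D$ satisfies
\[
\log D=\sum_{j\le k}\Big(l_j(\tau)Y_j(\tau)^2-\int_0^\tau l_j\big[1+2\epsilon^{-1/2}Y_j\langle B(\sqrt\epsilon Y),e_j\rangle\big]dt\Big).
\]
If $\sup_t\|X^\epsilon-x^*\|_\infty\le1$, then $|\langle B(\sqrt\epsilon Y),e_j\rangle|\le CR^2$ before $\tau$. The integrals are then at most $C(1+Rb^2)\log(1/\varsigma)=o(b^2)$ in absolute value. The complementary event has probability $O(e^{-c/\epsilon})$. Since $\int_0^Tl_j^2\le C/\varsigma$, we have $\ex D^{-2}\le e^{Cb^2/\varsigma}\le e^{CR/\epsilon}$. By the Cauchy-Schwarz inequality, that event contributes $O(e^{-c/\epsilon})$ to $Q$. Therefore
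\[
Q\le e^{o(b^2)}\,\ex\Big[\exp\Big(-\lambda_1(T)\sum_{j\le k}Y_j(\tau)^2\Big);\tau\le T\Big]+O(e^{-c/\epsilon}).
\]
The functional $z\mapsto\inf\{\sum_{j\le k}\langle z(t),e_j\rangle^2:t\le T,\ \|z(t)\|\ge1\}$ is nonnegative and lower semicontinuous. The upper bound in Varadhan's lemma \cite{DeZ} gives
\[
\liminf\,-b^{-2}\log Q\ge\min_{\|x\|\ge1}\sum_j\big(\lambda_j(T)+\lambda_1(T)\mathbf 1_{j\le k}\big)\langle x,e_j\rangle^2=\min\{2\lambda_1(T),\lambda_{k+1}(T)\}.
\]

\emph{The converse.} Since $Q\ge P^2$, the rate is at most $2\lambda_1(T)$. Fix $\delta>0$ and let
\[
\mathcal O=\{\langle KW(T),e_{k+1}\rangle\ge(1+\delta)b\}.
\]
A drift in $\operatorname{span}\{e_1,\dots,e_k\}$ does not change the law of $\langle W,e_{k+1}\rangle$, so $\ex[D;\mathcal O]=\pr[\mathcal O]$. Exponential equivalence gives $\pr[\mathcal O,\tau\le T]\ge\frac12\pr[\mathcal O]$ for small $\epsilon$. By the Cauchy-Schwarz inequality,
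\[
Q\ge\frac{\pr[\mathcal O,\tau\le T]^2}{\ex[D;\mathcal O]}\ge\tfrac14\pr[\mathcal O]=\exp\big(-((1+\delta)^2\lambda_{k+1}(T)+o(1))b^2\big).
\]
Letting $\delta\to0$ completes the proof. \qed

\end{document}
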